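# THE COMPOSITE REGIME OF A DISORDERED GROWTH MODEL IN HIGHER DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study oriented digital boiling over a substrate of dimension $d\ge2$. Each site has its own growth probability, drawn from a distribution whose mass within $q$ of its right edge is of order $q^\eta$. For $d=1$, Gravner, Tracy and Widom found a glassy phase when $\eta>2$. They left open the higher dimensional case, in which no exact formulas are known. We show that on a Poisson substrate the critical exponent is $(3d+1)/2$. Below it, the quenched variance is always sublinear. Above it, there is a sharp transition to a regime in which the optimal path condenses on a single column. The quenched fluctuations are then normal, and the annealed ones have a Weibull limit with scaling exponent $1-2d/(2\eta+d-1)$. On $\mathbf Z^d$ we prove the transition in every direction when $\eta>2d$ and in every direction of curvature when $\eta>(3d+1)/2$, and we exclude it in almost every direction when $\eta<(3d+1)/2$.

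2020 *Mathematics Subject Classification*. Primary 60K35. Secondary 60K37, 60G70, 82C44.

*Keywords*: growth model, columnar disorder, fluctuations, phase transition, last passage percolation, extremal order statistics.

## 1. Introduction

In a system with frozen disorder, a few exceptional sites may take control of the dynamics. A clean example is the exclusion process with random jump rates, in which the particles at low density form platoons behind the slowest ones ([KF], [BFL], [SK]). For growing interfaces the corresponding disorder is *columnar*: the growth rate depends on the site but not on time. In the plane, the resulting flat pieces of the limit shape and the trapping of geodesics are well understood for exactly solvable models ([Emr], [EJS1], [EJS2]), and there are results on the shape for general weights [LS]. The purpose of this paper is to prove that such a glassy, or *composite*, phase exists in every dimension, to find when it occurs, and to determine its fluctuations.

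Our model is *oriented digital boiling* (ODB). Its height function on $\mathbf Z^d$ starts from $0$ at the origin and $-\infty$ elsewhere, and obeys
$$h_{t+1}(x)=\max\{h_t(x-e_1),\dots,h_t(x-e_d),\ h_t(x)+\varepsilon_{x,t}\}.$$
Here $p_x$ are i.i.d. with distribution $F$ and, given these, $\varepsilon_{x,t}$ are independent Bernoulli variables with means $p_x$. After a relabeling of the times, $h_{m+\|z\|_1}(z)$ becomes
$$H(m,z)=\max\Big\{\sum_{t=1}^m\varepsilon_{x_t,t}:\ 0\le x_1\le\dots\le x_m\le z\Big\},$$
where vectors are ordered coordinatewise. We call the sites *columns*, and a maximizing sequence a *geodesic*.

This increasing path problem uses only the order on the columns, so it has two natural versions. On the *lattice* the set of columns is $\Pi=\mathbf Z^d$. On the *Poisson substrate* $\Pi$ is a Poisson process of unit intensity in $\mathbf R^d$, as in the higher dimensional Ulam problem [BW]. For $d=1$ the two differ only in that the number of columns is random in the second.

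We fix $\alpha>0$ and $v\in(0,\infty)^d$, and put $n=\alpha m$ and $H=H(m,nv)$. On the Poisson substrate we take $v=\mathbf 1=(1,\dots,1)$, which by scaling loses no generality. The time constant $c=c(\alpha,v)=\lim H/m$ exists in probability (Lemma 5.1). The subscript $\omega$ denotes conditioning on the environment $(\Pi,(p_x))$.

Let $b$ be the right edge of the support of $F$, let $q_x=b-p_x$, and let $G$ be the distribution function of $q_x$. We assume throughout that $0<b<1$ and that near $0$ the law of $q_x$ has a density with
$$G'(q)\sim a\eta\,q^{\eta-1}\qquad(q\to0),$$
for some $a,\eta>0$.

For $d=1$, Gravner, Tracy and Widom ([GTW1], [GTW2], [GTW3]) analyzed $H$ through a Fredholm determinant. They found a critical value $\alpha_c'$, which is positive exactly when $\eta>2$. In the composite regime $\alpha<\alpha_c'$ the time constant is linear in $\alpha$, the quenched fluctuations are normal of order $m^{1/2}$, and the annealed ones follow an extremal law on the scale $m^{1-1/\eta}$. In [GTW3] they predicted a glassy transition in higher dimensions as well, possibly with different scalings. We know of no earlier result on this question.

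From now on $d\ge2$, and
$$\eta_c=\frac{3d+1}2.$$
The first three theorems concern the Poisson substrate.

**Theorem 1.** *Let $\eta\ne\eta_c$. There is a finite $\alpha_c'$, which is zero if $\eta<\eta_c$ and positive if $\eta>\eta_c$, such that, in probability,*
$$\frac{\operatorname{Var}_\omega H}{m}\to\begin{cases}b(1-b)(1-\alpha/\alpha_c'),&\text{if }\alpha<\alpha_c',\\0,&\text{if }\alpha\ge\alpha_c'.\end{cases}$$
*If $\eta>\eta_c$, there is a $w>0$ such that $c=b+w\alpha$ for all $\alpha\le\alpha_c'$. If $\eta<\eta_c$, then $(c-b)/\alpha$ is strictly decreasing in $\alpha$.*

**Theorem 2.** *Let $\eta>\eta_c$ and $\alpha<\alpha_c'$. Then, for every $u$,*
$$P_\omega\left(\frac{H-E_\omega H}{\sqrt{b(1-b)(1-\alpha/\alpha_c')\,m}}\le u\right)\to\Phi(u)$$
*in probability, where $\Phi$ is the standard normal distribution function. Moreover, with probability tending to 1, the geodesic spends $(1-\alpha/\alpha_c'+o(1))m$ steps in a single column, which is determined by the environment.*

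**Theorem 3.** *Let $\eta>\eta_c$ and $\alpha<\alpha_c'$. Put $k=(d-1)/2$, $\zeta=d/(\eta+k)$ and $\theta=1/\alpha-1/\alpha_c'$. Then, for every $u>0$,*
$$P\big(H\le cm-u\,n^{1-\zeta}\big)\to\exp\big(-Au^{\eta+k}\big),\qquad A=\frac a{\theta^{\eta}}\Big(\frac{2\pi d}w\Big)^{k}\,\frac{\sqrt d\ \Gamma(k+1)^2\,\Gamma(\eta+1)}{d!\ \Gamma(\eta+k+1)}.$$

For the lattice we need a definition. Let $W(y)=\sup_\alpha(c(\alpha,y)-b)/\alpha$. This function is concave and homogeneous, and it is finite when $\eta>d$ (Lemma 4.4). Put
$$|y|=\sum y_i\Big/\sum v_i,\qquad Q(y)=\big\|y-|y|v\big\|^2/|y|,\qquad Q(0)=0.$$
As in [NP], we call $v$ a *direction of curvature* if there are $\kappa>0$ and a linear function $\ell$ such that $\ell(v)=W(v)$ and $W\le\ell-\kappa Q$ on the positive orthant.

**Theorem 4.** *Consider ODB on $\mathbf Z^d$.*

*(a) If $\eta<\eta_c$, then for almost every $v$ and every $\alpha$, $\operatorname{Var}_\omega H/m\to0$ in probability.*

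*(b) Suppose that $\eta>2d$, or that $\eta>\eta_c$ and $v$ is a direction of curvature. Then there is an $\alpha_c'\in(0,\infty)$ with the following properties. If $\alpha\ge\alpha_c'$, then $\operatorname{Var}_\omega H/m\to0$ in probability. If $\alpha<\alpha_c'$, then $c=b+\alpha W(v)$ and, in probability,*
$$\frac{\operatorname{Var}_\omega H}m\ge b(1-b)\Big(1-\frac\alpha{\alpha_c'}\Big)-o(1),\qquad P_\omega\left(\frac{H-E_\omega H}{\sqrt{\operatorname{Var}_\omega H}}\le u\right)\to\Phi(u).$$
*In this case $(cm-H)/u_m$ is also asymptotically tight in $(0,\infty)$, for a deterministic sequence with $m^{1/2+\delta}\le u_m\le m^{1-\delta}$ for some $\delta>0$.*

The value of $\eta_c$ can be guessed as follows. A detour to distance $y$ from the straight line costs about $y^2/n$, and a stay of order $n$ in column $x$ costs about $nq_x$. The tube of radius $y$ contains a column with $q_x\le q$ once $ny^{d-1}q^\eta\approx1$. The two costs balance at $q\approx n^{-\zeta}$. The environment can single out one column only if the resulting cost $n^{1-\zeta}$ exceeds the noise $n^{1/2}$, and this is the condition $\eta>\eta_c$. In contrast with $d=1$, the chosen column is not the best one in the box. Balances of this kind are known as Flory arguments in heavy-tailed last passage percolation; see [BBP], and [HM], [BT], [GGN], [BSV] for rigorous work on those models.

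The main difficulty in the proof is that one disorder variable affects a whole column, so the usual bounds give no useful concentration. We show that a path can avoid a column cheaply, by handing the time spent there to a better column nearby on the same path (Lemma 3.2). This gives concentration on the scale $m^{1/2}$, up to logarithms, whatever $F$ is. It follows that, to the same precision, $H$ is a maximum of independent scores, one for each column (Lemma 5.1). This representation replaces the determinant. We also use Alexander's method for rates of convergence [Ale], an entropy estimate of Berger and Torri [BT], and the method of Benjamini, Kalai and Schramm [BKS], with averaging as in [AZ].

Three questions remain open. We do not treat $\eta=\eta_c$. On the lattice, the range $\eta_c<\eta\le2d$ is covered only under the curvature hypothesis, which we expect to hold in all directions but do not prove. Finally, $\alpha_c'$ is defined here by the fluctuations, and we do not exclude that the linear piece of $c$ extends beyond it.

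The paper is organized as follows. Section 2 introduces a family of modified models. Section 3 proves concentration for them, and Section 4 locates the transition. Section 5 describes the geodesics, and Section 6 deduces the theorems.

## 2. The basic set-up

We write $[x,y]=\{u:x\le u\le y\}$, and $x<y$ means $x\le y$ and $x\ne y$. A *path* is a nondecreasing sequence of columns $\gamma=(x_t)_{t\in I}$, where $I$ is a possibly empty interval of positive integers. Its *duration* is $|I|$. The times at which it is in column $x$ form its *sojourn* there, whose length we denote by $m_x$. We fix a geodesic by any measurable rule, and put
$$s=1/\alpha,\qquad T=H-bm.$$
(If there are no columns in the box, $H=0$.) Constants $C$ may change from line to line.

Call $x$ *$\lambda$-good* if $q_x<\lambda$. For $\mu,\lambda\in[0,1]$, the *model $(\mu,\lambda)$* is obtained by forbidding the $\lambda$-good columns and using the weights
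$$\xi^\mu_{x,t}=\varepsilon_{x,t}-b+\min(q_x,\mu).$$
These lie in $[-1,1]$ and have nonpositive quenched means. The weight of a path is $\xi^\mu(\gamma)=\sum_t\xi^\mu_{x_t,t}$. The original model is $(0,0)$, and indices equal to $0$ will be omitted.

In any of these models, let $M(x,y;m)$ be the largest weight of a path that starts at time 1, has duration at most $m$, and uses only columns $u$ with $x<u<y$. For real $z\ge0$ and $m\ge0$ put $\phi(z,m)=EM(0,z;m)$, where on the lattice $z$ is first rounded down.

The function $\phi$ is nondecreasing, and $0\le\phi\le m$. It is also superadditive. Indeed, follow an optimal path between $0$ and $y$ by an optimal path between $y$ and $y+y'$ that starts at the next time. The two use disjoint sets of columns, so the random starting time does not affect the law of the second. Therefore
$$f^\lambda_\mu(z,m)=\lim_{k\to\infty}\phi(kz,km)/k$$
exists and lies between $\phi(z,m)$ and $m$. It is nondecreasing, homogeneous and superadditive, hence concave, and it is 1-Lipschitz in $m$. Directly from the definitions,
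$$f_\mu^\lambda\le f_\mu,\qquad f^1_\mu=0,\qquad 0\le f^\lambda_{\mu'}(z,m)-f^\lambda_\mu(z,m)\le(\mu'-\mu)m\quad(\mu\le\mu').\tag{2.1}$$
For $\mu\le\lambda$ every allowed weight equals $\varepsilon_{x,t}-b+\mu$, so
$$\mu\mapsto f_\mu^\lambda(z,m)\text{ is convex on }[0,\lambda].\tag{2.2}$$

We now define $W(y)=\sup_mf(y,m)$; Lemma 5.1 shows that this agrees with the Introduction. By monotonicity, a bound $W\le\ell-\kappa Q$ extends to the closed orthant. Put
$$w=W(v),\qquad\tau=\inf\{s:f(v,s)=w\}.$$
Both are positive, because $\phi(z,1)>0$ for large $z$ and $f(v,s)\le s$. They may be infinite. By concavity, $f(v,\cdot)$ is strictly increasing on $[0,\tau)$.

The Poisson substrate is invariant under volume preserving rescalings of the coordinates. Hence in that case
$$f_\mu(y,m)=f_\mu(g(y)\mathbf 1,m),\qquad g(y)=(y_1\cdots y_d)^{1/d}.\tag{2.3}$$
In particular $W=wg$, and $\mathbf 1$ is a direction of curvature as soon as $w<\infty$.

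The two substrates are treated together under the following hypothesis.

**(H)** Either $\eta>\eta_c$ and $v$ is a direction of curvature, in which case we put $\beta=(2\eta+d-1)/4d$; or $\eta>2d$, in which case we put $\beta=\eta/2d$.

In both cases $\beta>1$.

## 3. Preliminary lemmas I: concentration

In this section we work in an arbitrary model $(\mu,\lambda)$, and write $f$ for $f^\lambda_\mu$. No constant depends on $\mu$ or $\lambda$.

**Lemma 3.1.** *Let $B$ be a set of at most $N$ columns, $N\ge2$, and let $L_0=6\sqrt{\log N}$. With $P_\omega$-probability at least $1-N^{-10}$, the following hold for all intervals $I,I'\subset[1,N]$ of equal length.*

*(a) For each path in $B$ on $I$, with first and last columns $x$ and $y$, there is a path in $B\cap[x,y]$ on $I'$ whose weight is smaller by at most $L_0\sqrt{|I|}$.*

*(b) The weight of a sojourn on $I$ in any column of $B$ is within $L_0\sqrt{|I|}$ of its mean.*

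*Proof.* Consider the largest weight of a path in $B\cap[x,y]$ on $I$. Its quenched mean depends on $I$ only through $|I|$. It changes by at most 1 when all the variables with a given time index are changed. By the bounded differences inequality [BLM], it is within $3\sqrt{|I|\log N}$ of its mean except with probability $2N^{-18}$. Now sum over $x$, $y$ and $I$. Part (b) is the case $x=y$. $\square$

We refer to (a) as *moving* the path to $I'$.

**Lemma 3.2.** *Let $m\le N$, and let $M(B)$ be the largest weight of a path in $B$ that starts at time 1 and has duration at most $m$. On the event of Lemma 3.1,*
$$\sum_{x\in B}\big(M(B)-M(B\setminus\{x\})\big)^2\le Cm\log^2N.$$

*Proof.* Let an optimal path visit $y_1<\dots<y_K$, with sojourn lengths $m_1,\dots,m_K$. Only these columns contribute to the sum.

Arrange the indices in a binary tree, known as the Cartesian tree. Its root is an index whose column has the largest mean weight. The two subtrees are built in the same way from the indices to the left and to the right of the root. The subtree rooted at $i$ is an interval $[i_-,i_+]$. The indices $i_--1$ and $i_++1$, when they exist, are ancestors of $i$, so their columns have means at least that of $y_i$. Let $m_i^-$ and $m_i^+$ be the times spent in the columns with indices in $[i_-,i)$ and in $(i,i_+]$.

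To avoid $y_i$, drop its sojourn and move the next $m_i^+$ steps earlier by $m_i$. Fill the gap by lengthening the sojourn in $y_{i_++1}$ or, if $i_+=K$, let the path end earlier. Since all means are nonpositive, in either case the loss is at most
$$L_0\Big(2\sqrt{m_i}+\sqrt{m_i^+}\Big).$$
If $i_->1$, the mirror image of this operation gives the same bound with $m_i^-$. For the indices with $i_-=1$, the intervals $(i,i_+]$ are disjoint, so their $m_i^+$ add up to at most $m$. The sum in the lemma is therefore at most
$$CL_0^2\Big(m+\sum_i\min(m_i^-,m_i^+)\Big).$$

Follow a given time step up the tree. Whenever it is counted in the last sum, the duration of the subtree that contains it at least doubles. So it is counted at most $\log_2m$ times. $\square$

**Lemma 3.3.** *For every $j$ there is a $C$ such that, for $N\ge2$, $z\in[0,N]^d$ and integers $m\le N$,*
$$P\big(|M(0,z;m)-EM(0,z;m)|>C\sqrt m\log^2N\big)\le N^{-j}.$$

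*Proof.* By bounded differences, it suffices to prove this for $V=E_\omega M(0,z;m)$. On the lattice, $V$ is a function of the independent variables $p_x$. On the Poisson substrate, divide $[0,N]^d$ into $N^{C}$ cells of equal volume, and discard the contents of every cell with two or more points. If $C$ is large, this changes $V$ with probability at most $N^{-j-2}$, and $EV$ by at most 1. In both cases, then, $V$ is a function of at most $N^C$ independent variables, each of which describes at most one column.

Let $V_i$ be its value when the $i$th column is removed. Off the event of Lemma 3.1 the sum in Lemma 3.2 is at most $m^3$. So Jensen's inequality gives, for every environment,
$$\sum_i(V-V_i)^2\le\nu:=Cm\log^2N.$$
Let $\psi(t)=Ee^{t(V-EV)}$. For $|t|\le\nu^{-1/2}$, the Efron–Stein inequality applied to $e^{tV/2}$ yields
$$\psi(t)-\psi(t/2)^2\le\tfrac e4\,t^2\nu\,\psi(t).$$
Iterating this, as in [BLM, Chapter 3], gives
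$$\psi(\pm\nu^{-1/2})\le\prod_{i\ge0}(1-e\,4^{-i-1})^{-2^i}<\infty.$$
Markov's inequality concludes the proof. $\square$

Fix $z\in[0,N]^d$, with $z\in\mathbf Z^d$ on the lattice. Call $0$, $z$ and the points of $\Pi\cap[0,z]$ *corners*. Apply Lemma 3.3 with a union bound, using the Mecke formula in the Poisson case, and also apply Lemma 3.1. We find that, with probability at least $1-N^{-5}$, for all corners $x\le y$ and all integers $m\le N$,
$$M(x,y;m)\ge\phi(y-x,m)-C\sqrt m\log^2N,\qquad\xi^\mu(\gamma)\le\phi(y-x,m)+C\sqrt m\log^2N.\tag{3.1}$$
Here $\gamma$ is any path in $[x,y]$, within the times $[1,N]$, of duration at most $m$. To obtain the second bound, remove the sojourns in $x$ and $y$ and move the rest of $\gamma$ so that it starts at time 1.

The next proof is a version of the convex hull argument of [Ale].

**Lemma 3.4.** *For $z\ge0$ and integers $m\ge0$,*
$$0\le f(z,m)-\phi(z,m)\le C\sqrt m\,\log^2(\|z\|_1+m+3).$$

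*Proof.* Denote the right side, without $C$, by $\Lambda(z,m)$. Splitting a path at time $m$ and using (3.1), we get
$$\phi(z,2m)\le\sup_{0\le y\le z}\big[\phi(y,m)+\phi(z-y,m)\big]+C\Lambda(z,m).\tag{3.2}$$

The lemma is trivial for $m<4(d+2)$. For larger $m$ let $m'=\lfloor m/(2d+4)\rfloor$ and $Z=2^kzm'/m$, and apply (3.2) through $k$ generations. We obtain $y_1,\dots,y_{2^k}\ge0$ with sum $Z$ such that
$$\phi(Z,2^km')\le\sum_i\phi(y_i,m')+C2^k\Lambda(z,m).$$
Indeed, by concavity of $\log^2(u+3)$, the generation that produces the duration $2^jm'$ contributes at most $C2^{k-j/2}(j+1)^2\Lambda(z,m)$ to the error.

Divide by $2^km'/m$, take $k$ large, and apply Carathéodory's theorem to the points $(y_i,\phi(y_i,m'))\in\mathbf R^{d+1}$. After relabeling, there are $a_1,\dots,a_{d+2}\ge0$ with
$$\sum a_i(y_i,m')=(z,m),\qquad f(z,m)\le\sum a_i\phi(y_i,m')+C\Lambda(z,m).$$
Let $(z',m'')=\sum(a_i-\lfloor a_i\rfloor)(y_i,m')$. Then $z'\le z$, and $m''\le m/2$ is an integer. By superadditivity,
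$$\phi(z,m)\ge\sum\lfloor a_i\rfloor\phi(y_i,m')+\phi(z',m''),\qquad f(z',m'')\ge\sum(a_i-\lfloor a_i\rfloor)\phi(y_i,m').$$
Thus $(f-\phi)(z,m)\le(f-\phi)(z',m'')+C\Lambda(z,m)$, and iteration finishes the proof. $\square$

We collect what will be used later.

**Lemma 3.5.** *Let $N$ be large, $L=\log^3N$, $z\in[0,N]^d$ and $\lambda\in[0,1]$. With probability at least $1-N^{-3}$, the following hold simultaneously in all the models $(\mu,0)$ and $(\mu,\lambda)$, for paths in $[0,z]$ within the times $[1,N]$, for all corners $x\le y$, and for all real $t\in[0,N]$.*

*(a) Every path in $[x,y]$ of duration at most $t$ has weight at most $f(y-x,t)+L\sqrt t$.*

*(b) Some path in $[x,y]$ of duration at most $t$ has weight at least $f(y-x,t)-L\sqrt t$.*

*(c) Moving a path of duration $t$ loses at most $L\sqrt t$.*

*(d) The weight of a sojourn of length $t$ is within $L\sqrt t$ of its mean.*

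*Proof.* For $\mu$ a multiple of $1/N$, combine (3.1) with Lemmas 3.1 and 3.4. (Lemma 3.4 also takes care of the rounding of $z$.) Changing $\mu$ by $1/N$ changes all the quantities involved by at most $t/N\le\sqrt t$. $\square$

## 4. Preliminary lemmas II: good columns and the time constant

Here $z=nv$ and $m=sn$, and $N=Cm$ unless stated otherwise. Constants may depend on a positive lower bound for $s$, but not otherwise on $s$, nor on $\mu$ or $\lambda$.

Let $\gamma$ be a path in $[0,z]$ of duration at most $m$, and let $x_1<\dots<x_K$ be some of its columns. Put $x_0=0$ and $x_{K+1}=z$. *Cutting* $\gamma$ at these columns means removing their sojourns. This leaves $K+1$ pieces, of durations $t_0,\dots,t_K$. Set
$$Y=L\sqrt{(K+1)m},\qquad\mathcal E=\sum_{i=0}^KQ(x_{i+1}-x_i).$$
On the event of Lemma 3.5, the Cauchy–Schwarz inequality gives
$$\xi(\gamma)+\sum_{i=1}^Kq_{x_i}m_{x_i}\le\sum_{i=0}^Kf(x_{i+1}-x_i,t_i)+2Y\le f\Big(z,\sum t_i\Big)+2Y.\tag{4.1}$$
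If we cut at all the $\lambda$-good columns of $\gamma$, the pieces are paths of the model $(\mu,\lambda)$. In the same way, then,
$$\xi^\mu(\gamma)\le f^\lambda_\mu(z,m)+2Y.\tag{4.2}$$

To bound $K$ we use a first moment estimate of the kind introduced in [BT].

**Lemma 4.1.** *With probability at least $1-2^{1-\log^2n}$, every chain $x_1<\dots<x_K$ of $K\ge\log^2n$ $\lambda$-good columns in $[0,z]$ satisfies*
$$K^d\le C\lambda^\eta\,n^{(d+1)/2}(\mathcal E+K)^{(d-1)/2}.$$

*Proof.* For $u\ge K$, the expected number of such chains of length $K$ with $\mathcal E\le u$ is at most
$$e^{2K}\Big(G(\lambda)\int_{y\ge0}e^{-K|y|/n-KQ(y)/u}\,dy\Big)^K\le\Big(C\lambda^\eta\,(n/K)^{(d+1)/2}(u/K)^{(d-1)/2}\Big)^K.$$
On the lattice the integral is a sum. It has the same bound, because $u\ge K$ and necessarily $K\le Cn$.

Let $u_K$ be the value of $u$ that makes the right side equal to $2^{-K}$. Except with probability $2^{-K}$, every chain of length $K$ has $\max(\mathcal E,K)>u_K$. Now sum over $K$. $\square$

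**Lemma 4.2.** *Suppose the events of Lemmas 3.5 and 4.1 hold, and cut $\gamma$ at all its $\lambda$-good columns.*

*(a) Always, $Y\le CL^2(s^{1/2}\lambda^{\eta/2d}n+\sqrt m)$.*

*(b) If (H) holds and $\xi(\gamma)\ge nw-3\lambda m$, then $Y\le CL^2(s^{3/4}\lambda^\beta n+\sqrt m)$.*

*Proof.* We may assume that $K\ge\log^2n$. Since $Q(y)\le C|y|$, we have $\mathcal E\le Cn$. Lemma 4.1 then gives first $K\le Cn$, and next $K\le C\lambda^{\eta/d}n$. This proves (a), and also (b) in the second case of (H).

In the first case, insert $f\le W\le\ell-\kappa Q$ into the middle term of (4.1). This gives $\kappa\mathcal E\le3\lambda m+2Y$. Also $K\le Y$, because $K\le m$. With $y=Y/(\lambda m)$, we thus have $\mathcal E+K\le C\lambda m(1+y)$. By Lemma 4.1,
$$y^2\le\frac{2L^2K}{\lambda^2m}\le CL^2\lambda^{2\beta-2}s^{-1/2}(1+y)^{1/2}.$$
As $\beta>1$, this implies $1+y\le CL^{4/3}$. Substituting back, $y\le CL^{4/3}\lambda^{\beta-1}s^{-1/4}$. $\square$

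For the rest of this section write $f_\mu^\lambda(s)=f^\lambda_\mu(v,s)$. The cost of forbidding the $\lambda$-good columns is
$$e(\lambda)=\sup_{0\le\mu\le\lambda}\big(f_\mu(s)-f^\lambda_\mu(s)\big).$$

**Lemma 4.3.** *(a) Always, $e(\lambda)\le Cs^{1/2}\lambda^{\eta/2d}\log^6(2+s/\lambda)$.*

*(b) Under (H) there is a $\delta>0$ such that $e(\lambda)\le Cs^{4/5}\lambda^{1+\delta}$ whenever $\lambda s\ge w-f(s)$.*

*Proof.* Let $n$ be a fixed large power of $2+s/\lambda$. Then $L\sqrt m\le\lambda m$, the terms $\sqrt m$ in Lemma 4.2 can be absorbed into the others, and the events required there hold together with positive probability.

On these events, Lemma 3.5(b) provides a path with $\xi^\mu(\gamma)\ge nf_\mu(s)-L\sqrt m$. By (4.2),
$$n\big(f_\mu(s)-f_\mu^\lambda(s)\big)\le3Y.$$
In case (b) we also have $\xi(\gamma)\ge nf(s)-2\lambda m\ge nw-3\lambda m$. Both claims now follow from Lemma 4.2. $\square$

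Define
$$R(\mu)=R(\mu,s)=\frac{f_\mu(s)-f(s)}\mu\in[0,s].$$
For small $\mu$, this measures the time that an almost optimal path can spend outside the very good columns. By (2.2), for $\mu\le\lambda$,
$$f_\mu(s)\le(1-\mu/\lambda)f(s)+(\mu/\lambda)f_\lambda(s)+e(\lambda).$$
Together with $f_1^1=0$, this gives
$$R(\mu)\le R(\lambda)+2e(\lambda)/\lambda\quad(\lambda/2\le\mu\le\lambda),\qquad R(1)\le e(1).\tag{4.3}$$

Next let $\mu<\lambda$ and $s'<s$. A path of the model $(\mu,\lambda)$ either has duration at most $s'n$, or gains at least $(\lambda-\mu)s'n$ when $\mu$ is raised to $\lambda$. Letting $n\to\infty$ and using Lemma 3.3, we obtain
$$f_\mu(s)-e(\lambda)\le\max\big\{f_\mu(s'),\ f_\lambda(s)-(\lambda-\mu)s'\big\}.\tag{4.4}$$
With $\mu=0$ and $s'=s/2$, this has the following consequence:
$$\text{if }\sum_{i=0}^j2^ie(2^{-i})<s/6,\quad\text{then }f(s)-f(s/2)\le e(2^{-j}).\tag{4.5}$$
Indeed, for $\lambda=2^{-j}$, (4.3) then gives $R(\lambda)+e(\lambda)/\lambda<s/2$. So the second term of the maximum is smaller than the left side of (4.4).

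**Lemma 4.4.** *If $\eta>d$, then $w<\infty$.*

*Proof.* Lemma 4.3(a) remains true with $\eta'=\min(\eta,3d/2)$ in place of $\eta$. For large $s$ take $2^{-j}\in[1/s,2/s)$. The sum in (4.5) is at most $s^{3/2-\eta'/2d+o(1)}=o(s)$. Hence $f(s)-f(s/2)\le s^{1/2-\eta'/2d+o(1)}$, which is summable along the powers of 2. $\square$

In particular, (H) holds on the Poisson substrate whenever $\eta>\eta_c$.

**Lemma 4.5.** *Under (H), $\tau<\infty$. Moreover, there is a $\tau^*\in[\tau,\infty)$ such that, for all $s\ge\tau$,*
$$\lim_{\mu\to0}R(\mu,s)=\min(s,\tau^*).$$

*Proof.* Suppose that $\Delta_s=w-f(s)$ is positive for all $s$. For large $s$ take $2^{-j}\in[\Delta_s/s,2\Delta_s/s)$. By Lemma 4.3(b), the sum in (4.5) is at most $Cs^{4/5}<s/6$, and therefore
$$\Delta_{s/2}\le(1+Cs^{-1/5})\Delta_s.$$
The product of these factors along the powers of 2 converges. This contradicts $\Delta_s\to0$, so $\tau<\infty$.

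For $s\ge\tau$, Lemma 4.3(b) holds for every $\lambda$. By (4.3), $R(\mu)\le R(\lambda)+Cs^{4/5}\lambda^\delta$ for all $\mu\le\lambda$. So $\rho(s)=\lim_{\mu\to0}R(\mu,s)$ exists, and $\rho(s)\le\min(s,Cs^{4/5})$. On $[\tau,\infty)$ the function $\rho$ is concave and nondecreasing, because $R(\mu,s)=(f_\mu(s)-w)/\mu$ is.

Suppose that $\rho(s)<s'<s$, and use (4.4) with $\lambda=2\mu\to0$. The left side is $w+\mu\rho(s)+o(\mu)$. The second term of the maximum is $w+\mu(2\rho(s)-s')+o(\mu)$, which is smaller. Therefore
$$f_\mu(s')\ge w+\mu\rho(s)+o(\mu).$$
This forces $s'\ge\tau$ and $\rho(s')=\rho(s)$. By concavity and monotonicity, $\rho$ is then constant on $[s',\infty)$.

Since $\rho(s)<s$ for large $s$, it follows that $\tau^*=\sup\rho$ is finite and at least $\tau$. It also follows that $\rho(s)=\tau^*$ whenever $\rho(s)<s$. $\square$

Under (H) we define $\alpha_c'=1/\tau^*$. The last lemma of this section goes in the opposite direction.

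**Lemma 4.6.** *If $\eta<\eta_c$, then $\tau=\infty$ on the Poisson substrate, and for almost every $v$ on the lattice.*

*Proof.* For every positive integer $s$ there are a linear function $\ell'$ and a constant $C$ such that
$$f(v+y,s)\ge f(v,s)+\ell'(y)-C\|y\|^2\tag{4.6}$$
for all small $y$ with $\sum y_i=0$. This follows from (2.3) in the Poisson case. On the lattice it holds for almost every $v$, by Alexandrov's theorem that a concave function is twice differentiable almost everywhere. Suppose that $f(v,s)=w$ for one such $s$, which we now fix.

Choose $\delta>0$ with $\eta(1/2+2\delta)<\eta_c/2$. Consider the two tubes of points $uv+y$ with $\sum y_i=0$ and $\|y\|\le n^{3/4}$, where $u\in[n/5,2n/5]$ in the first and $u\in[3n/5,4n/5]$ in the second. Each has volume of order $n^{\eta_c/2}$. Except with probability $O(n^{-3})$, they contain $n^{-1/2-2\delta}$-good columns $x<x'$. Choose these as functions of the environment.

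Let $k=\lfloor n^{1+2\delta}\rfloor$, and work on the event of Lemma 3.5 with $N=2k$. By part (b) of that lemma and (4.6), there are paths in $[0,x]$, $[x,x']$ and $[x',z]$ with total duration at most $m$ and total weight at least $nw-CL\sqrt n$. (The linear terms cancel.) Move and join these paths, inserting a sojourn of length $k$ either in $x$ or in $x'$. In both cases that sojourn covers the times $(m,k]$, and its remaining $m$ steps cost at most $CL\sqrt n$.

Let $S$ and $S'$ be the weights of the columns $x$ and $x'$ over $(m,k]$. We have found a path in $[0,z]$, starting at time 1, of weight at least
$$nw+\max(S,S')-CL\sqrt n.$$
Given the environment, $S$ and $S'$ are independent shifted binomial variables, with means at least $-\sqrt n$ and variances of order $k$. So $E_\omega\max(S,S')\ge n^{1/2+\delta}/C$. All weights are $O(k)$, and we may take $\delta<1/2$, so the exceptional events contribute $o(1)$ to expectations. For large $n$, therefore,
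$$nw+n^{1/2+\delta}/C\le\phi(z+3\cdot\mathbf 1,\ m+k)\le(n+C)w,$$
which is a contradiction. $\square$

## 5. Asymptotic behavior of the geodesics

From now on $s=1/\alpha$ is fixed, and constants may depend on it. We abbreviate "with probability tending to 1" by w.h.p., and limits of random variables are in probability. The geodesic is denoted by $\gamma$, and $X$ is a column on it with the least $q_x$. A sojourn is *long* if its length exceeds $n^{1/8}$.

For $x\in[0,z]$ define the deterministic *score*
$$\sigma(x,q)=\max_{0\le t\le m}\big[f_q(x,t)+f_q(z-x,m-t)\big]-qm.$$

**Lemma 5.1.** *W.h.p.,*
$$\max_{x\in\Pi\cap[0,z]}\sigma(x,q_x)-CL\sqrt n\le T\le\sigma(X,q_X)+CL\sqrt n,$$
*and $T\le\sigma(y,0)+CL\sqrt n$ for every column $y$ on $\gamma$. Moreover $T/n\to f(v,s)$, so that $c=b+\alpha f(v,1/\alpha)$.*

*Proof.* For $\mu\le q_X$ we have $\xi^\mu(\gamma)=T+\mu m$. Split $\gamma$ at a time when it is in $X$, or in $y$, and apply Lemma 3.5(a) with $\mu=q_X$, or with $\mu=0$. This gives the two upper bounds.

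Given any column $x$, work in the model $(q_x,0)$, in which $x$ has mean zero. Take the paths in $[0,x]$ and $[x,z]$ that Lemma 3.5(b) provides for the maximizing $t$. Move the first to start at time 1 and the second to end at time $m$, and fill the gap with a sojourn in $x$. The resulting path has weight at least $\sigma(x,q_x)+q_xm-CL\sqrt n$. In the original model its weight is smaller by at most $q_xm$. This gives the lower bound.

Finally, $\sigma\le nf(v,s)$ by (2.1) and superadditivity. W.h.p. there is a column within $o(n)$ of $z/2$ with $q_x=o(1)$, and its score is $nf(v,s)-o(n)$. $\square$

**Lemma 5.2.** *If $s<\tau$, the long sojourns of $\gamma$ have total length $o(n)$.*

*Proof.* Let their total length be $t$, and cut at them. Then $K\le mn^{-1/8}$, so (4.1) gives $T\le f(z,m-t)+o(n)$. Now use Lemma 5.1 and the fact that $f(v,\cdot)$ is strictly increasing on $[0,s]$. $\square$

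For the rest of the section we assume (H) and $s\ge\tau$. Put
$$U=nw-T,\qquad D(x,q)=nw-\sigma(x,q).$$
The function $D$ is convex in $x$ and, by (2.1), nondecreasing in $q$. Also
$$nq\big(s-R(q)\big)=D(z/2,q)\le D(x,q)\le D(x,0)+qm.\tag{5.1}$$

Consider the convex sets $S(u)=\{x\in[0,z]:D(x,0)\le nu\}$. Since $D(z/2,0)=0$,
$$\operatorname{vol}S(ju)\le j^d\operatorname{vol}S(u)\qquad(j\ge1).\tag{5.2}$$
In particular the volume is continuous in $u>0$, and we may define $\lambda_n$ by
$$\lambda_n^\eta\operatorname{vol}S(\lambda_n)=1.$$

By monotonicity and homogeneity of $f$, for $u\le1$ the set $S(u)$ contains a ball of radius $nu/C$ about $z/2$. In a direction of curvature $D(x,0)\ge\kappa Q(x)$, so $\operatorname{vol}S(u)\le Cn^du^{(d-1)/2}$. In any case $\operatorname{vol}S(u)\le Cn^d$. Thus, under either alternative of (H),
$$n^{-1/(2\beta)}/C\le\lambda_n\le Cn^{-d/(\eta+d)}.\tag{5.3}$$
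Since $\beta>1$, $n\lambda_n$ exceeds $\sqrt n$ by a power of $n$. The convex sets used below contain large balls, so their numbers of lattice points are comparable to their volumes.

**Lemma 5.3.** *The variables $U/(n\lambda_n)$ are tight. If $s\le\tau^*$, they tend to $0$.*

*Proof.* W.h.p. $U\ge-CL\sqrt n$, so only upper bounds are needed. Fix $j\ge1$ and $\delta\in(0,1]$, and shrink $S(\lambda_n)$ by the factor $\delta$ about $z/2$. For large $n$, with probability at least $1-\exp(-\delta^dj^\eta/C)$, the shrunken set contains a $j\lambda_n$-good column $x$. By convexity and (5.1),
$$D(x,q_x)\le D(x,j\lambda_n)\le n\lambda_n\big[j(s-R(j\lambda_n))+\delta(1+sj)\big].$$
By Lemma 5.1, $U\le D(x,q_x)+CL\sqrt n$.

For tightness take $\delta=1$ and $j$ large. If $s\le\tau^*$, then $R(j\lambda_n)\to s$ by Lemma 4.5. In that case take $\delta=j^{-\chi}$ with $1<\chi<\eta/d$, and again let $j$ be large. $\square$

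We now fix
$$\lambda=\lambda_n\log n,\qquad r=\sqrt n\,(\log n)^{\eta+d+4},\qquad h=\big(r/(n\lambda)\big)^{1/2}.$$
By (5.3), $h$ is at most a negative power of $n$. Let $\mathcal C$ be the set of $\lambda$-good columns in $S(\lambda)$. By (5.2) and Lemmas 5.1 and 5.3, w.h.p.
$$U\le n\lambda/\sqrt{\log n},\qquad\gamma\subset S(\lambda),\qquad|\mathcal C|\le(\log n)^{\eta+d+1}.\tag{5.4}$$
So all the $\lambda$-good columns of $\gamma$ lie in $\mathcal C$, and cutting at them produces an error $2Y\le r$.

**Lemma 5.4.** *The long sojourns of $\gamma$ outside $\mathcal C$ have total length $o(n)$. If $s\le\tau^*$, the same is true of all its long sojourns.*

*Proof.* Let $\lambda'=2^j\lambda<2$, with $j\ge1$. Cut $\gamma$ at its long sojourns in columns with $\lambda'/2\le q_x<\lambda'$. By (4.1), their total length is at most $2(U+2Y)/\lambda'$.

We bound $Y$ in two ways. First, $K\le mn^{-1/8}$. Second, by (5.4), Lemma 4.2(b) applies at the level $\min(\lambda',1)$, w.h.p. for all $j$ at once, and its term $\sqrt m$ can be absorbed by (5.3). Hence
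$$Y\le CL^2n\min\big((\lambda')^{\beta},n^{-1/16}\big)\le CL^2\lambda'\,n^{1-(1-1/\beta)/16}.$$
Summing over $j$ and using (5.4) proves the first claim.

Let $s\le\tau^*$. Cutting at $\mathcal C$ gives
$$\sum_{x\in\mathcal C}q_xm_x\le U+r=o(n\lambda_n).$$
By Lemmas 5.1 and 5.3, w.h.p. $\gamma\subset S(\lambda_n)$. The probability that this set contains a $\delta\lambda_n$-good column is at most $C\delta^\eta$. As $\delta$ is arbitrary, $\sum_{x\in\mathcal C}m_x=o(n)$. $\square$

**Lemma 5.5.** *Let $\theta=s-\tau^*>0$. There are a column $X^*$ and an interval $J\subset[1,m]$, both functions of the environment, with the following properties.*

*(a) W.h.p. $X=X^*$ and $h\lambda\le q_X<\lambda$.*

*(b) The sojourn of $\gamma$ in $X$ differs from $J$ by $o(n)$ steps, and $|J|\ge\theta n-o(n)$.*

*(c) The other long sojourns of $\gamma$ have total length $o(n)$.*

*Proof.* For $x\in[0,z]$ and $q\in[0,\lambda]$ put
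$$A_x(q)=f_q^\lambda(x,m),\qquad B_x(q)=f_q^\lambda(z-x,m),\qquad\Sigma_x(q)=A_x(q)+B_x(q)-qm.$$
By (2.1) and (2.2), $A_x$ and $B_x$ are deterministic convex functions with slopes in $[0,m]$. Primes denote right derivatives.

*Step 1: the environment is generic.* Given $\mathcal C$, the variables $q_x/\lambda$, $x\in\mathcal C$, are independent and have uniformly bounded densities on $[0,1]$. By monotonicity of $A_x'$,
$$\frac1\lambda\int_{h\lambda}^{(1-h)\lambda}\big(A_x'(q+h\lambda)-A_x'(q-h\lambda)\big)\,dq\le2hm.$$
By Markov's inequality and (5.4), w.h.p. all distinct $x,y\in\mathcal C$ satisfy
$$h\lambda<q_x<(1-h)\lambda,\qquad|q_x-q_y|\ge h\lambda,\qquad A_x'(q_x+h\lambda)-A_x'(q_x-h\lambda)\le\sqrt h\,m,\tag{5.5}$$
and the last bound also holds for $B_x$.

*Step 2: condensation.* Let $t_1$ and $t_2$ be the times that $\gamma$ spends outside $\mathcal C$ up to, and after, the end of its sojourn in $X$. Let $w_1$ and $w_2$ be the weights collected during these times. By Lemma 3.5(a),
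$$T+\lambda(t_1+t_2)\le\xi^\lambda(\gamma)\le nw+n\lambda R(\lambda)+r.$$
So (5.4) and Lemma 4.5 give
$$t_1+t_2\le\tau^*n+o(n)=m-\theta n+o(n).\tag{5.6}$$
In particular $\gamma$ visits $\mathcal C$, and $X\in\mathcal C$.

Cut $\gamma$ at $\mathcal C$. Applying Lemma 3.5(a) to the pieces, we get, for all $q\in[0,\lambda]$,
$$w_1+qt_1\le f_q^\lambda(X,t_1)+r,\qquad w_2+qt_2\le f_q^\lambda(z-X,t_2)+r.\tag{5.7}$$
Applying Lemma 3.5(d) to the removed sojourns, whose total length is $m-t_1-t_2$, we get
$$T+q_Xm+\sum_{y\in\mathcal C}(q_y-q_X)m_y\le(w_1+q_Xt_1)+(w_2+q_Xt_2)+r.\tag{5.8}$$

Consider the concave nondecreasing function
$$\Psi(t)=\max_{t'+t''=t}\big[f_{q_X}^\lambda(X,t')+f^\lambda_{q_X}(z-X,t'')\big].$$
By Lemma 5.1 and (2.1), $T+q_Xm\ge\Psi(m)-r$. By (5.7), the right side of (5.8) is at most $\Psi(t_1+t_2)+3r$. The terms of the sum in (5.8) are nonnegative, by the choice of $X$. Therefore
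$$\sum_{y\in\mathcal C}(q_y-q_X)m_y\le4r,\qquad\Psi(m)-\Psi(t_1+t_2)\le4r.\tag{5.9}$$
By (5.5), the time spent in $\mathcal C\setminus\{X\}$ is at most $4r/(h\lambda)=4hn$. With Lemma 5.4, this proves (c).

*Step 3: the entrance and exit times.* By (5.6), (5.9) and concavity, $\Psi(2m)\le\Psi(m)+Cr$. Hence
$$A_X(q_X)+B_X(q_X)\le\Psi(2m)\le T+q_Xm+Cr.$$
On the other hand, (5.7) gives $w_1+qt_1\le A_X(q)+r$ and $w_2+qt_2\le B_X(q)+r$. In view of (5.8), both of these are equalities up to $Cr$ at $q=q_X$. It follows that
$$|\Sigma_X(q_X)-T|\le Cr\tag{5.10}$$
and that
$$A_X(q)\ge A_X(q_X)+(q-q_X)t_1-Cr\qquad(0\le q\le\lambda).$$
Take $q=q_X\pm h\lambda$ and use (5.5). This gives $t_1=A_X'(q_X)+o(n)$, and in the same way $t_2=B_X'(q_X)+o(n)$.

The sojourn in $X$ therefore differs by $o(n)$ steps from $J_X$, where
$$J_x=\big(A_x'(q_x),\ m-B_x'(q_x)\big]\cap\mathbf Z.$$
By (5.6), $\Sigma_X'(q_X)\le-\theta n+o(n)$, and so $|J_X|\ge\theta n-o(n)$.

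*Step 4: the environment determines $X$.* Call $x\in\mathcal C$ *eligible* if $\Sigma_x'(q_x)\le-\theta n/2$. Let $X^*$ be an eligible column for which $\Sigma_x(q_x)$ is closest to $E_\omega T$, and let $J=J_{X^*}$. (If there is no eligible column, $J$ is empty.)

W.h.p. $X$ is eligible and, by bounded differences, $|T-E_\omega T|\le r$. If then $X^*\ne X$, (5.10) shows that two distinct eligible columns $x,y$ satisfy $|\Sigma_x(q_x)-\Sigma_y(q_y)|\le Cr$. Condition on $\mathcal C$ and $q_y$. By convexity, the set where $\Sigma_x'\le-\theta n/2$ is an interval. So this event confines $q_x$ to an interval of length $Cr/n$, and it has probability at most $Ch^2$. Summing over the pairs and using (5.4), we find that w.h.p. $X^*=X$. $\square$

## 6. Fluctuations

For a function $Z$ of the noise, let $\partial_{x,t}Z$ be the difference between its values at $\varepsilon_{x,t}=1$ and at $\varepsilon_{x,t}=0$. We use Talagrand's inequality ([Tal]; see [CL] for unequal parameters). It states that if $Z$ is a function of finitely many independent Bernoulli variables with parameters in $[p_0,b]\subset(0,1)$, then
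$$\operatorname{Var}Z\le C(p_0,b)\sum_i\frac{\|\partial_iZ\|_2^2}{1+\log(\|\partial_iZ\|_2/\|\partial_iZ\|_1)}.$$
Suppose that $0\le\partial_iZ\le1$, and let $u_i=E\,\partial_iZ$. Each term increases with $\|\partial_iZ\|_2$, which is at most $\sqrt{u_i}$. Thus
$$\operatorname{Var}Z\le C(p_0,b)\sum_i\frac{u_i}{1+\frac12\log(1/u_i)}.\tag{6.1}$$

**Lemma 6.1.** *Let the column $X^*$ and the set $J\subset[1,m]$ be functions of the environment. Suppose that the sojourn of $\gamma$ in $X^*$ differs from $J$ by $o(m)$ steps, and that the other long sojourns have total length $o(m)$. Then*
$$E\operatorname{Var}_\omega\Big(H-\sum_{t\in J}\varepsilon_{X^*,t}\Big)=o(m).$$
*This includes the case in which there is no $X^*$ and $J$ is empty.*

*Proof.* The two lengths in the hypothesis are at most $m$, so their expectations are also $o(m)$. Write $\gamma=(x_t)$. If $\partial_{x,t}H=1$ and $\varepsilon_{x,t}=1$, then every geodesic passes through $(x,t)$. If $\partial_{x,t}H=0$ and $\varepsilon_{x,t}=0$, then none does. Since $\partial_{x,t}H$ is independent of $\varepsilon_{x,t}$,
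$$\begin{aligned}p_x\,P_\omega(\partial_{x,t}H=1)&\le P_\omega(x_t=x,\ \varepsilon_{x,t}=1),\\(1-p_x)\,P_\omega(\partial_{x,t}H=0)&\le P_\omega(x_t\ne x).\end{aligned}\tag{6.2}$$

Fix a small $p_0>0$. Let $\mathcal F$ be generated by the noise in the columns $x\ne X^*$ with $p_x\ge p_0$. The quenched variance in the lemma is the mean conditional variance given $\mathcal F$, plus the variance of $Z=E_\omega(H\mid\mathcal F)$.

We bound the first part by the Efron–Stein inequality. Use the second line of (6.2) on $\{X^*\}\times J$, and the first line elsewhere. Column $X^*$ contributes at most the expected size of the symmetric difference between its sojourn and $J$, which is $o(m)$. The other columns contribute at most the expected number of 1's that $\gamma$ collects in columns with $p_x<p_0$.

The expected number of paths in $[0,z]$ on $[1,m]$ is at most $C^m$. Indeed, a path is given by a chain and a composition of $m$. The number of chains is at most $2(2d)^{\|z\|_1}$ on the lattice, and it has mean $\sum_K(n^K/K!)^d\le e^{dn}$ on the Poisson substrate. A given path collects $\delta m$ such 1's with probability at most $2^mp_0^{\delta m}$. So the first part has expectation at most $Cm/\log(1/p_0)+o(m)$.

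For the second part, define $Z_j$ in the same way as $Z$, but with the times $(j,j+m]$. Let $\bar Z$ be the average of $Z_j$ over $0\le j<k$, where $k=\lfloor n^{1/4}\rfloor$. A unit shift of the times changes $H$ by at most 1, so $|Z-\bar Z|\le k$. Also $0\le\partial_{x,t}\bar Z\le1$ and, by stationarity in time and (6.2),
$$u_{x,t}=E_\omega\partial_{x,t}\bar Z\le\frac1{p_0k}\,E_\omega\#\{0\le j<k:x_{t-j}=x\}.$$
Hence $\sum u_{x,t}\le m/p_0$.

Let $u'_{x,t}$ be the part of the right side that comes from the event that the sojourn in $x$ is long. Then
$$u_{x,t}\le\frac{n^{1/8}}{p_0k}+u'_{x,t},\qquad E\sum u'_{x,t}=o(m).$$
For each $(x,t)$, either $u_{x,t}\le2u'_{x,t}$ or $u_{x,t}\le2n^{1/8}/(p_0k)$. By (6.1), $E\operatorname{Var}_\omega\bar Z=o(m)$, and so the same holds for $Z$. Finally let $p_0\to0$. $\square$

*Proof of Theorem 4.* Part (a) follows from Lemmas 4.6, 5.2 and 6.1.

In part (b), (H) holds. If $s\le\tau^*$, Lemmas 5.2, 5.4 and 6.1 give $\operatorname{Var}_\omega H=o(m)$. If $s\ge\tau^*$, Lemma 5.1 gives $c=b+\alpha w$.

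Let $s>\tau^*$. By Lemmas 5.5 and 6.1, $H$ is the sum of a binomial variable with parameters $|J|$ and $p_{X^*}$, and a remainder with quenched variance $o(m)$. Here $p_{X^*}\to b$, and $|J|\ge(1-\alpha/\alpha_c')m-o(m)$. Hence
$$\operatorname{Var}_\omega H=b(1-b)|J|+o(m),\tag{6.3}$$
and the central limit theorem for the binomial distribution gives the normal limit.

For the last assertion take $u_m=n\lambda_n$, which has the required size by (5.3). We have $cm-H=U$, and $U/u_m$ is tight by Lemma 5.3. Suppose that $U\le\delta u_m$, with $\delta<1/2$. By Lemma 5.1, (5.1) and Lemma 5.5(a), w.h.p. $X$ is then a $C\delta\lambda_n$-good column in $S(\lambda_n)$. Such a column exists with probability at most $C\delta^\eta$. $\square$

*Proof of Theorems 1 and 2.* The preceding proof applies equally to the Poisson substrate. There $\tau=\infty$ when $\eta<\eta_c$, and (H) holds when $\eta>\eta_c$. The statements about $c$ follow from Lemma 5.1. In view of (6.3) and Lemma 5.5, it only remains to show that $m_X\le\theta n+o(n)$ when $s>\tau^*$.

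Put $\Delta(x)=n-g(x)-g(z-x)\ge0$ and $n'=n-\Delta(x)$. By (2.3), superadditivity and homogeneity, $\sigma(x,q)=f_q(n'\mathbf 1,m)-qm$. In particular $D(x,0)=w\Delta(x)$. If $n'\ge n/2$, then $R(q,m/n')$ lies between $R(q,s)$ and $R(q,2s)$, and both of these tend to $\tau^*$ as $q\to0$. So, uniformly as $\Delta(x)/n\to0$ and $q\to0$,
$$D(x,q)=w\Delta(x)+(\theta+o(1))\,nq.\tag{6.4}$$
This applies to $(X,q_X)$, since $X\in\mathcal C$.

Cut $\gamma$ at $X$ alone. By (4.1) and Lemma 5.1,
$$w\Delta(X)+q_Xm_X\le U+r\le D(X,q_X)+2r.$$
Since $r/q_X\le hn$, (6.4) gives $m_X\le\theta n+o(n)$. $\square$

*Proof of Theorem 3.* Let $U^*$ be the minimum of $w\Delta(x)+\theta nq_x$ over the columns in $[0,z]$. The value at $X$ is $o(n)$, so (6.4) applies at the minimizer as well as at $X$. By Lemma 5.1,
$$cm-H=U=(1+o(1))\,U^*+O(r).$$
Since $\zeta<1/2$, we have $r=o(n^{1-\zeta})$. It therefore suffices to find the limit law of $U^*/n^{1-\zeta}$.

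Write $x=n(t\mathbf 1+y)$ with $0<t<1$ and $\sum y_i=0$. As $y\to0$,
$$\Delta(x)\sim\frac{n\|y\|^2}{2d\,t(1-t)},$$
and always $\Delta(x)\ge n\|y\|^2/C$. With $k=(d-1)/2$, dominated convergence shows that, as $\delta\to0$,
$$\frac{\operatorname{vol}\{\Delta\le n\delta\}}{n^d}\sim\sqrt d\int_0^1\frac{\big(2\pi d\,t(1-t)\,\delta\big)^k}{\Gamma(k+1)}\,dt=V_d\,\delta^k,\qquad V_d=\frac{\sqrt d\,(2\pi d)^k\,\Gamma(k+1)}{d!}.$$

Now let $\delta=un^{-\zeta}$. The number of columns with $w\Delta(x)+\theta nq_x<n\delta$ is a Poisson variable, whose mean is asymptotic to
$$n^dV_d\int_0^{\delta/\theta}\Big(\frac{\delta-\theta q}w\Big)^ka\eta\,q^{\eta-1}\,dq=\frac{aV_d}{w^k\theta^\eta}\,\frac{\Gamma(k+1)\Gamma(\eta+1)}{\Gamma(\eta+k+1)}\,n^d\delta^{\eta+k}=Au^{\eta+k}.$$
Hence $P(U^*\ge un^{1-\zeta})\to\exp(-Au^{\eta+k})$. $\square$
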